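\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{S^{[n]}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\vac}{|0\rangle}
\newcommand{\W}{\widetilde}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\begin{document}
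\title[The Nielsen realization problem]
{The Nielsen realization problem for Hilbert schemes of points and O'Grady's tenfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no finite index subgroup of the mapping class group of a hyperk\"ahler
manifold of type $K3^{[n]}$, $2 \le n \le 8$, or of type OG10 can be realized by
diffeomorphisms. For every $n \ge 2$, the same holds for the Hilbert scheme of $n$ points
on a simply connected projective surface with $p_g > 0$ and $h^{1,1} \ge 4n+4$.
The universal description of the cohomology rings, combined with Sullivan's theory,
produces arithmetic groups of mapping classes. We compute their signature classes by
means of Heisenberg operators and the Looijenga-Lunts-Verbitsky algebra, and show that
these classes violate Bott's vanishing theorem.
\end{abstract}

\maketitle

\section{\bf Introduction}

For a closed oriented smooth manifold $M$, let $\Diff(M)$ be the group of
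orientation-preserving diffeomorphisms, and let $\Mod(M) = \pi_0 \Diff(M)$ be the mapping
class group. A subgroup of $\Mod(M)$ is {\it realizable} if the projection
$\Diff(M) \to \Mod(M)$ has a homomorphic section over it. The generalized Nielsen
realization problem asks which subgroups are realizable. In \cite{Mor}, Morita used Bott's
vanishing theorem to prove that no finite index subgroup is realizable when $M$ is a
Riemann surface of large genus. Giansiracusa \cite{Gia} brought this method to dimension
four, and Giansiracusa-Kupers-Tshishiku \cite{GKT} proved the same statement for $K3$
surfaces. Finite subgroups were studied in \cite{BK, FL} for $K3$ surfaces, and in
\cite{Bil} for hyperk\"ahler manifolds.

The purpose of this paper is to treat finite index subgroups for the higher dimensional
analogues of $K3$ surfaces. Let $\Sn$ denote the Hilbert scheme of $n$ points on a smooth
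projective complex surface $S$. A hyperk\"ahler manifold is of type $K3^{[n]}$ if it
deforms to $\Sn$ for a $K3$ surface $S$, and of type OG10 if it deforms to O'Grady's
ten-dimensional example. Its second cohomology carries the Beauville-Bogomolov form.

\begin{theorem} \label{ThmHK}
Let $X$ be a hyperk\"ahler manifold of type $K3^{[n]}$ with $2 \le n \le 8$, or of type
{\rm OG10}.
\begin{enumerate}
\item[{\rm (i)}] No finite index subgroup of $\Mod(X)$ is realizable. In particular,
$\Diff(X) \to \Mod(X)$ does not split.
\item[{\rm (ii)}] No subgroup of $\Diff(X)$ acts on $H^2(X; \Z)$ with finite kernel and
with image a finite index subgroup of $\Or(H^2(X; \Z))$.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{ThmHilb}
Let $n \ge 2$, and let $S$ be a simply connected smooth projective surface with
$p_g(S) > 0$ and $h^{1,1}(S) \ge 4n+4$. Then no finite index subgroup of $\Mod(\Sn)$ is
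realizable.
\end{theorem}

The closest earlier result is that of \cite{GKT}, which is the case $n=1$ of
Theorem~\ref{ThmHK}~(i). We know of no previous result on finite index subgroups for a
hyperk\"ahler manifold of higher dimension. For each $n$, Theorem~\ref{ThmHilb} applies to
all smooth surfaces of sufficiently large degree in $\mathbb P^3$. We do not settle the
problem for all hyperk\"ahler manifolds: the types $K3^{[n]}$ with $n \ge 9$, the
generalized Kummer types and OG6 are left open (see Remark~\ref{RmkLimit}).

The proofs have two parts. The first is an obstruction which is read off from the
cohomology ring and the Pontryagin classes. Let $V$ be a quadratic space over $\Q$ of
signature $(2, m)$. An {\it admissible action} of $\Or(V)$ on $H^*(M)$ is an algebraic
representation over $\Q$ by graded algebra automorphisms which fix the top degree
cohomology and the Pontryagin classes. From the equivariant signature of such an action
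$\rho$, we extract rational numbers $\sigma_k(\rho)$ for $1 \le k \le m/2$
(see Definition~\ref{DefSigma}).

\begin{theorem} \label{ThmCrit}
Let $M$ be a simply connected compact K\"ahler manifold of complex dimension $2n \ge 4$
without rational cohomology in odd degrees. Let $\rho$ be an admissible action of $\Or(V)$
on $H^*(M)$, where $V$ has signature $(2,m)$. Assume that
\begin{equation} \label{Crit}
\sigma_k(\rho) \ne 0 \quad \text{for some integer $k$ with } \ n < k \le (m-2)/2.
\end{equation}
Then no finite index subgroup of $\Mod(M)$ is realizable.
\end{theorem}

The idea of playing signature classes against Bott's theorem is due to
\cite{Mor, Gia, GKT}. In higher dimensions, two further points arise. First, the mapping
classes acting trivially on cohomology may form an infinite group, even for hyperk\"ahler
manifolds \cite{KS}. So a nonzero cohomology class of an arithmetic group could a priori
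vanish on $\Mod(M)$. We deal with this by a Levi decomposition in Sullivan's theory
\cite{Sul}. Second, the obstruction lies in degree greater than $4n$. We detect it on
complete subvarieties of orthogonal modular varieties, as van der Geer and Katsura
\cite{GK} did for the powers of the Hodge class on the moduli of $K3$ surfaces.

The second part is the verification of \eqref{Crit}. By \cite{Leh, LQW1, LQW2}, the cup
product on $H^*(\Sn)$ is given by universal expressions in Heisenberg operators, which
involve only the algebra $H^*(S)$ and the Chern classes of $S$. This yields admissible
actions. It also leads to a product formula for the numbers $\sigma_k(\rho)$, valid for all
$S$ and $n$ (Proposition~\ref{PropProduct}). In the hyperk\"ahler case, we use in addition
the larger group of symmetries found in \cite{Ver1, LL}.

Sect.~2 collects the facts about cohomology rings that we need. Sect.~3 lifts admissible
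actions to mapping classes, and Sect.~4 contains the proof of Theorem~\ref{ThmCrit}. The
numbers $\sigma_k(\rho)$ are studied in Sect.~5. Theorem~\ref{ThmHK} and
Theorem~\ref{ThmHilb} are deduced in Sect.~6.

\medskip\noindent
{\bf Conventions}: Cohomology has $\Q$-coefficients when no coefficients are shown.
Diffeomorphisms are of class $C^\infty$, and a diffeomorphism $\phi$ acts on cohomology by
$\phi_* = (\phi^{-1})^*$. Quadratic spaces are nondegenerate. Hyperk\"ahler manifolds are
compact, simply connected and irreducible.

\section{\bf Symmetries of cohomology rings}

\subsection{Hilbert schemes}
Let $S$ be a simply connected smooth projective surface, with canonical class $K_S$, Euler
class $e_S$ and pairing $\langle \alpha, \beta \rangle = \int_S \alpha\beta$. Then $\Sn$ is a
simply connected smooth projective variety of dimension $2n$. Put
$\mathbb H = \bigoplus_{n \ge 0} H^*(\Sn)$, and let $\vac$ be the unit of $H^*(S^{[0]})$.

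Let $\mathcal Z \subset \Sn \times S$ be the universal subscheme, and let $\pi$ be the
projection to $\Sn$. For a homogeneous class $\alpha \in H^*(S)$, let $G_i(\alpha, n)$ be the
component of degree $\deg \alpha + 2i$ of
$\pi_*\big(\ch(\mathcal O_{\mathcal Z}) \cdot \td(S) \cdot \alpha\big)$. Let
$\mathfrak G_i(\alpha)$ be the operator on $\mathbb H$ which multiplies $H^*(\Sn)$ by
$G_i(\alpha, n)$. We write $\fa_j(\alpha)$ for the Heisenberg operators, and
$\Delta_\ell: S \to S^\ell$ for the diagonal. In the next theorem, (i) is due to
\cite{Gro, Nak}, and (ii) and (iii) to \cite{Leh, LQW1, LQW2}.

\begin{theorem} \label{ThmHeis}
\begin{enumerate}
\item[{\rm (i)}] We have
$[\fa_i(\alpha), \fa_j(\beta)] = -i\, \delta_{i,-j} \langle \alpha, \beta\rangle$, and the
adjoint of $\fa_j(\alpha)$ for the Poincar\'e pairing is $(-1)^j \fa_{-j}(\alpha)$. Applying
the operators $\fa_{-j}(\alpha)$, $j>0$, to $\vac$ gives an isomorphism
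\begin{equation} \label{Fock}
\mathbb H \cong \Sym \Big( \bigoplus_{j \ge 1} H^*(S)_j \Big),
\end{equation}
where $H^*(S)_j$ is the copy of $H^*(S)$ formed by the operators $\fa_{-j}(\alpha)$.
\item[{\rm (ii)}] The classes $G_i(\alpha, n)$ generate the algebra $H^*(\Sn)$.
\item[{\rm (iii)}] The operator $\mathfrak G_i(\alpha)$ is a locally finite linear
combination of operators
$$
\fa_{j_1} \cdots \fa_{j_\ell}\big(\Delta_{\ell *}(\epsilon \alpha)\big), \qquad
\epsilon \in \{1, K_S, K_S^2, e_S\},
$$
with coefficients independent of $S$ and $\alpha$. Here the K\"unneth factors of
$\Delta_{\ell *}(\epsilon\alpha)$ are inserted into the $\ell$ operators.
\end{enumerate}
\end{theorem}

By \eqref{Fock}, $\Sn$ has no cohomology in odd degrees.

\begin{lemma} \label{LemAdm}
Let $V \subset H^2(S)$ be a subspace of signature $(2,m)$ orthogonal to $K_S$. Let $\Or(V)$
act on $H^*(S) = V \oplus V^\perp$ through the first summand. Then the action $\rho_n$ on
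$H^*(\Sn)$ induced by \eqref{Fock} is admissible.
\end{lemma}
\begin{proof}
The action $\rho_n$ is algebraic and preserves degrees. An element $g \in \Or(V)$ is an
algebra automorphism of $H^*(S)$ which preserves $\int_S$, $K_S$ and $e_S$. So it commutes
with the maps $\Delta_{\ell *}$. By Theorem~\ref{ThmHeis}~(i),
$g\, \fa_j(\alpha) g^{-1} = \fa_j(g\alpha)$ for all $j$. Hence
$g\, \mathfrak G_i(\alpha) g^{-1} = \mathfrak G_i(g\alpha)$ by Theorem~\ref{ThmHeis}~(iii).
Since $g$ fixes the unit $\fa_{-1}(1)^n\vac/n!$, it sends $\prod_s G_{i_s}(\alpha_s, n)$ to
$\prod_s G_{i_s}(g\alpha_s, n)$. By Theorem~\ref{ThmHeis}~(ii), $g$ is an algebra
automorphism. It fixes the point class $\fa_{-1}({\rm pt})^n \vac$.

The identities $g\, G_i(\alpha,n) = G_i(g\alpha,n)$ show that $g \otimes g$ fixes
$\ch(\mathcal O_{\mathcal Z}) \in H^*(\Sn) \otimes H^*(S)$. By the description of the tangent
bundle in \cite{EGL} and the Grothendieck-Riemann-Roch theorem,
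$$
\ch(T_{\Sn}) = \pi_* \Big( \big( \ch(\mathcal O_{\mathcal Z})
+ \ch(\mathcal O_{\mathcal Z})^\vee
- \ch(\mathcal O_{\mathcal Z}) \ch(\mathcal O_{\mathcal Z})^\vee \big) \cdot \td(S) \Big),
$$
where $\vee$ is multiplication by $(-1)^i$ in degree $2i$. Thus $g$ fixes the Chern classes
of $\Sn$, and therefore the Pontryagin classes.
\end{proof}

\subsection{Hyperk\"ahler manifolds}
Let $X$ be a hyperk\"ahler manifold of complex dimension $2n$ without cohomology in odd
degrees. The Beauville-Bogomolov form on $H^2(X)$ has signature $(3, b_2(X)-3)$. Put
$\W H = H^2(X) \oplus U$, where $U$ is a hyperbolic plane. The Looijenga-Lunts-Verbitsky
algebra $\mathfrak g$ is generated by the $\mathfrak{sl}_2$-triples on $H^*(X)$ attached to
the classes in $H^2(X)$ with the hard Lefschetz property. We need the following results.

\begin{theorem} \label{ThmLLV}
\begin{enumerate}
\item[{\rm (i)}] {\rm (\cite{Ver1, LL})} We have $\mathfrak g \cong \mathfrak{so}(\W H)$. The
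algebra $\mathfrak g \otimes \R$ contains the operator acting on $H^{p,q}(X)$ by
$\sqrt{-1}(p-q)$. Moreover, $\mathfrak g$ preserves the symmetric form
$$
\varphi(a,b) = (-1)^i \int_X ab, \qquad a \in H^{2n+2i}(X).
$$
\item[{\rm (ii)}] {\rm (\cite{Ver1, Ver2, LL})} The subalgebra $\mathfrak{so}(H^2(X))$
integrates to an algebraic action $\rho_X$ of $\SO(H^2(X))$ on $H^*(X)$ by graded algebra
automorphisms. This action is the standard one on $H^2(X)$, and fixes the Chern classes and
$H^{4n}(X)$.
\item[{\rm (iii)}] {\rm (\cite{Obe, NOY})} Let $X = \Sn$ for a projective $K3$ surface $S$, so
that $H^2(X)$ is the orthogonal sum of $H^2(S)$ and a negative line $\Q\delta$. Then the
restriction of $\rho_X$ to $\SO(H^2(S))$ is the action induced by \eqref{Fock}.
\item[{\rm (iv)}] {\rm (\cite{CRS, GKLR})} A manifold $X$ of type {\rm OG10} has
$b_2(X) = 24$ and no cohomology in odd degrees. As a $\mathfrak g$-module,
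$H^*(X) = W_{(5)} \oplus W_{(2,2)}$, where $W_\mu \subset \W H^{\otimes |\mu|}$ is the
irreducible module of traceless tensors of shape $\mu$.
\end{enumerate}
\end{theorem}

Fix $h \in H^2(X)$ of positive square. Then $V = h^\perp$ has signature $(2, b_2(X)-3)$.
Embed $\Or(V)$ in $\SO(H^2(X))$ by letting $g$ act on $h$ by $\det(g)$. By
Theorem~\ref{ThmLLV}~(ii), $\rho_X$ restricts to an admissible action of $\Or(V)$, which we
denote by $\rho_{X,h}$.

\section{\bf Arithmetic groups of mapping classes}

In this section, $M$ is a manifold as in Theorem~\ref{ThmCrit}. Let $\mathcal E(M)$ be the
group of homotopy classes of self-homotopy equivalences of $M$, and let $M_\Q$ be the
rationalization of $M$. Being K\"ahler, $M$ is formal \cite{DGMS}. The following is
contained in Theorems~6.1, 10.3, 12.7 and 13.3 of \cite{Sul}; for (ii), see also \cite{Wil}.

\begin{theorem} \label{ThmSul}
\begin{enumerate}
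\item[{\rm (i)}] There is a linear algebraic group $\mathbf E$ over $\Q$ with
$\mathbf E(\Q) = \mathcal E(M_\Q)$. Its action on cohomology is a surjective homomorphism of
algebraic groups $\mathbf E \to \Aut(H^*(M))$ with unipotent kernel.
\item[{\rm (ii)}] The map $\mathcal E(M) \to \mathbf E(\Q)$ has finite kernel, and its image
is an arithmetic subgroup.
\item[{\rm (iii)}] The map $\Mod(M) \to \mathcal E(M)$ has finite kernel. Its image has finite
index in the subgroup which fixes the orientation and the rational Pontryagin classes.
\end{enumerate}
\end{theorem}

The finiteness of the kernel in (iii) uses our hypothesis on the odd cohomology. Indeed, by
Cerf's theorem this kernel is a quotient of the structure set of $M \times [0,1]$ relative to
the boundary. That set is finite by the surgery exact sequence, since $H^{4i-1}(M) = 0$ for
all $i$ and $L_{4n+2}(\Z) = \Z/2$.

\begin{proposition} \label{PropLift}
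Let $\rho$ be an admissible action of $\Or(V)$ on $H^*(M)$, and let $\Pi \subset \Mod(M)$ be a
finite index subgroup. Then there exist an arithmetic subgroup $\Gamma \subset \SO(V)(\Q)$, a
surjection $\W\Gamma \to \Gamma$ with finite kernel, and a homomorphism $\W\Gamma \to \Pi$
through which $\W\Gamma$ acts on $H^*(M)$ by $\rho$.
\end{proposition}
\begin{proof}
By Theorem~\ref{ThmSul}~(i), the fiber product $\mathbf E \times_{\Aut(H^*(M))} \SO(V)$ is an
extension of the reductive group $\SO(V)$ by a unipotent group. By the Levi decomposition
\cite{Mos}, it splits over $\Q$. So $\rho$ lifts to a homomorphism
$\tilde\rho: \SO(V) \to \mathbf E$ of algebraic groups over $\Q$.

Under such a homomorphism, the preimage of an arithmetic subgroup contains an arithmetic
subgroup. By Theorem~\ref{ThmSul}~(ii), there is an arithmetic subgroup $\Gamma$ such that
$\tilde\rho(\Gamma)$ lies in the image of $\mathcal E(M)$. The elements of
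$\tilde\rho(\Gamma)$ fix the orientation and the Pontryagin classes. By
Theorem~\ref{ThmSul}~(iii), after replacing $\Gamma$ by a finite index subgroup, we may assume
that $\tilde\rho(\Gamma)$ lies in the image of $\Pi$. Now put
$\W\Gamma = \Gamma \times_{\mathbf E(\Q)} \Pi$. Its projection to $\Gamma$ is surjective. The
kernel of this projection is the kernel of $\Pi \to \mathbf E(\Q)$, which is finite.
\end{proof}

\section{\bf The signature obstruction}

\subsection{Signature characters}
Let a compact group act on a finite dimensional real vector space $H$, preserving a
nondegenerate symmetric form $b$. There is an invariant orthogonal splitting
$H = H^+ \oplus H^-$ into a positive and a negative definite subspace. Equivalently, there is
an equivariant isometric involution $\tau$ such that $b(\cdot, \tau \cdot)$ is positive
definite. The {\it signature character}
$$
\Sign(g, H) = \tr(g|H^+) - \tr(g|H^-) = \tr(g\tau)
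$$
does not depend on these choices, and is additive for orthogonal sums. It vanishes if $H$ is
the direct sum of two invariant isotropic subspaces, since either of them projects
isomorphically onto both $H^+$ and $H^-$.

Let $M$ have real dimension $4n$, and let $\rho$ be an admissible action of $\Or(V)$. Write
$V \otimes \R = P \oplus N$, where $P$ is a positive plane and $N = P^\perp$. Put
$r = \lfloor m/2 \rfloor$. Let $g$ run through a maximal torus of $\SO(P) \times \SO(N)$. Denote
its eigenvalues on $P$ by $e^{\pm x}$, and those on $N$ by $e^{\pm y_1}, \ldots, e^{\pm y_r}$,
together with $1$ if $m$ is odd. Define
\begin{equation} \label{DefXi}
\Xi_\rho(x, y_1, \ldots, y_r) = \Sign\big(g, H^{2n}(M;\R)\big) = \Sign\big(g, H^*(M;\R)\big).
\end{equation}
The second equality holds because the cohomology below the middle degree and that above it are
isotropic. We regard $\Xi_\rho$ as a power series with rational coefficients.

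Since $\Xi_\rho$ is the restriction of a virtual character of $\Or(P) \times \Or(N)$, it is
even in each variable and symmetric in the $y_i$. Thus its homogeneous part $\Xi_{\rho, 2k}$ of
degree $2k$ is a polynomial in $x^2$ and the power sums
$$
t_j = y_1^{2j} + \cdots + y_r^{2j}, \qquad 1 \le j \le k.
$$
This polynomial is unique when $k \le r$.

\begin{definition} \label{DefSigma}
For $1 \le k \le r$, the number $\sigma_k(\rho) \in \Q$ is defined by requiring that the
substitution $t_j = -x^{2j}$ turn $\Xi_{\rho,2k}$ into $\sigma_k(\rho)\, x^{2k}$.
\end{definition}

\begin{lemma} \label{LemSubst}
Suppose that $\Xi_\rho$ is written as a polynomial in $e^{\pm x}$ and the coefficients of the
power series $\det(1 - ug|N)^{-1}$ in $u$. Then $\sigma_k(\rho)$ is the coefficient of $x^{2k}$
in the expression obtained by the replacement
\begin{equation} \label{Subst}
\det(1 - ug|N)^{-1} \ \longmapsto \ \frac{(1 - ue^x)(1-ue^{-x})}{(1-u)^{m+2}}.
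\end{equation}
\end{lemma}
\begin{proof}
We have $\log \det(1-ug|N)^{-1} = \sum_{a \ge 1} \tr(g^a|N)\, u^a/a$, where
$$
\tr(g^a|N) = m + 2\sum_{j \ge 1} \frac{a^{2j}\, t_j}{(2j)!}.
$$
The substitution $t_j = -x^{2j}$ turns this trace into $m + 2 - e^{ax} - e^{-ax}$, which gives
\eqref{Subst}. The $t_j$ with $j>k$ do not contribute in degree $2k$.
\end{proof}

\subsection{Orthogonal modular varieties}
Assume that $m \ge 3$. Let $G$ be the identity component of $\SO(V)(\R)$, and put
$K = \SO(P) \times \SO(N)$. Let $\Gamma \subset G$ be a neat arithmetic subgroup. Then
$Y = \Gamma \backslash G/K$ is a classifying space of $\Gamma$ and a complex manifold of
dimension $m$.

Each representation of $K$ gives a vector bundle on $Y$, associated with the principal
$K$-bundle $\Gamma\backslash G \to Y$. If the representation extends to $G$, this is the flat
bundle defined by its restriction to $\Gamma$. Let $\mathcal P$ and $\mathcal N$ be the bundles
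given by $P$ and $N$. Then $\mathcal P \otimes \C = \mathcal L \oplus \mathcal L^{-1}$, where
$\mathcal L$ is the Hodge line bundle. Put $\lambda = c_1(\mathcal L)$. A $K$-invariant splitting
$H^{2n}(M;\R) = H^+ \oplus H^-$ splits the flat bundle $\mathcal H$ with fiber $H^{2n}(M;\R)$ into
definite subbundles $\mathcal H^+$ and $\mathcal H^-$.

\begin{lemma} \label{LemModular}
Let $1 \le k \le (m-2)/2$. Then $\lambda^{2k} \ne 0$ in $H^{4k}(Y)$, and
\begin{equation} \label{ChSign}
\ch_{2k}\big((\mathcal H^+ - \mathcal H^-) \otimes \C\big) = \sigma_k(\rho)\, \lambda^{2k}.
\end{equation}
\end{lemma}
\begin{proof}
By \cite{BB}, $Y$ is a Zariski open subset of a projective variety $Y^*$ with
$\dim (Y^* - Y) \le 1$, and a positive power of $\mathcal L$ extends to a very ample line bundle
on $Y^*$. Since $m - 2k \ge 2$, the intersection of $m-2k$ general hyperplane sections misses
$Y^* - Y$. It is a projective subvariety of $Y$ of dimension $2k$, on which $\lambda^{2k}$ has
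positive degree. This proves the first assertion.

The left-hand side of \eqref{ChSign} is obtained from $\Xi_{\rho,2k}$ by substituting $\lambda$
for $x$, and the Chern roots of $\mathcal N \otimes \C$ for the $\pm y_i$. The bundle
$\mathcal P \oplus \mathcal N$ is flat, so the rational Chern character of its complexification
vanishes in positive degrees. Therefore $t_j$ is replaced by $-\lambda^{2j}$, and \eqref{ChSign}
follows from Definition~\ref{DefSigma}.
\end{proof}

\subsection{Flat bundles}
We recall two classical theorems. Let $E \to B$ be a smooth oriented bundle with fiber $M$ over a
closed oriented $4k$-manifold. Split the flat bundle of middle cohomology groups of the fibers into
definite subbundles $\mathcal H^\pm$. The signature formula of Atiyah \cite{Ati} (see also
\cite{Mey}) states that
\begin{equation} \label{Atiyah}
\Sign(E) = \int_B L(TB) \cdot \sum_{j \ge 0} 2^j
\ch_j\big((\mathcal H^+ - \mathcal H^-) \otimes \C\big),
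\end{equation}
where $L$ is Hirzebruch's class. Bott's theorem \cite{Bot} states that for a smooth foliation of
codimension $c$, all polynomials in the real Pontryagin classes of the normal bundle vanish in
degrees greater than $2c$.

\begin{proposition} \label{PropNoAction}
Assume \eqref{Crit}. Let $\W\Gamma \to \Gamma$ be a surjection with finite kernel onto an
arithmetic subgroup of $\SO(V)(\Q)$. Then there is no homomorphism $\W\Gamma \to \Diff(M)$ through
which $\W\Gamma$ acts on $H^*(M)$ by $\rho$.
\end{proposition}
\begin{proof}
Suppose that there is one, and take $k$ as in \eqref{Crit}. Passing to finite index subgroups, we
may assume that $\Gamma$ is neat and contained in $G$. Since the kernel is finite,
$B\W\Gamma \to B\Gamma = Y$ is an isomorphism on rational homology. By Lemma~\ref{LemModular}, the
pull-back of $\lambda^{2k}$ to $B\W\Gamma$ is nonzero. Framed bordism agrees rationally with
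homology. So there exist a closed connected stably framed $4k$-manifold $B$ and a map
$B \to B\W\Gamma$ such that $\int_B \lambda^{2k} \ne 0$.

Let $\pi_1(B)$ act on $M$ through $\W\Gamma$, and put $E = (\W B \times M)/\pi_1(B)$, where $\W B$
is the universal cover of $B$. The flat bundle of middle cohomology groups of $E \to B$ is the
pull-back of $\mathcal H$ from $Y$. Since $L(TB) = 1$, formulas \eqref{Atiyah} and \eqref{ChSign}
give
$$
\Sign(E) = 2^{2k}\, \sigma_k(\rho) \int_B \lambda^{2k} \ne 0.
$$

On the other hand, the images of the sets $\W B \times \{p\}$, $p \in M$, foliate $E$. This
foliation has codimension $4n$, and its normal bundle is the vertical tangent bundle $T^v$. As $TB$
is stably trivial, Hirzebruch's signature theorem gives $\Sign(E) = \int_E L_{n+k}(T^v)$. The
integrand has degree $4n+4k > 8n$, so it vanishes by Bott's theorem. This is a contradiction.
\end{proof}

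\noindent
{\it Proof of Theorem~\ref{ThmCrit}.}
Suppose that a finite index subgroup $\Pi \subset \Mod(M)$ is realizable. Composing a section
$\Pi \to \Diff(M)$ with the homomorphism $\W\Gamma \to \Pi$ of Proposition~\ref{PropLift}, we
contradict Proposition~\ref{PropNoAction}.
\qed

\section{\bf Computation of the obstruction}

In our examples, the replacement \eqref{Subst} turns $\Xi_\rho$ into a Laurent polynomial in
$w = e^x$ of the form $s_0 + \sum_{j \ge 1} s_j (w^j + w^{-j})$. For $k \ge 1$, its coefficient of
$x^{2k}$ is
\begin{equation} \label{Moment}
\frac{2}{(2k)!} \sum_{j \ge 1} s_j\, j^{2k}.
\end{equation}

\subsection{A product formula for Hilbert schemes}
Let $S$, $V$ and $\rho_n$ be as in Lemma~\ref{LemAdm}, and let $(b^+, b^-)$ be the signature of
$H^2(S)$. Define Laurent polynomials $f_n(w)$ by
\begin{equation} \label{DefF}
\sum_{n \ge 0} f_n(w) z^n = \prod_{a \ge 1}
\frac{(1+z^a)^{1-b^+}}{(1-z^a)^{3+b^-}} \cdot
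\frac{(1 - wz^a)(1 - w^{-1}z^a)}{(1 + wz^a)(1 + w^{-1}z^a)}.
\end{equation}
Then $f_n(w) = s_{n,0} + \sum_{j=1}^n s_{n,j}(w^j + w^{-j})$ with $s_{n,j} \in \Z$. Only the factor
$(1-wz)/(1+wz)$ contributes to the coefficient of $w^nz^n$. Hence
\begin{equation} \label{Top}
s_{n,n} = 2(-1)^n \qquad \text{for } n \ge 1.
\end{equation}

\begin{proposition} \label{PropProduct}
For $1 \le k \le m/2$, we have
$$
\sigma_k(\rho_n) = \frac{2(-1)^n}{(2k)!} \sum_{j=1}^n s_{n,j}\, j^{2k}.
$$
\end{proposition}
\begin{proof}
Give $H^*(S)_a$ the form $(-1)^{a-1} a \langle \cdot, \cdot \rangle$, and make the different copies
orthogonal. By Theorem~\ref{ThmHeis}~(i), the Poincar\'e pairing on $\mathbb H$ corresponds under
\eqref{Fock} to the induced form on the symmetric algebra. That is, monomials of different lengths
are orthogonal, and the pairing of two monomials of the same length is the permanent of the matrix
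of pairings of their factors.

Write $H^*(S;\R) = P \oplus N \oplus R$, where $R = V^\perp \otimes \R$. The torus acts trivially on
$R$, which contains $H^0 \oplus H^4$ and has signature $(b^+ - 1,\, b^- + 1 - m)$. Let $\tau_S$ be
the involution equal to $1$ on $P$ and on a maximal positive subspace of $R$, and to $-1$ on their
orthogonal complement. Let $\tau$ be the algebra automorphism of the symmetric algebra acting on
$H^*(S;\R)_a$ by $(-1)^{a-1}\tau_S$. Then $\tau$ commutes with the torus, and makes the Poincar\'e
pairing positive definite. So $\Xi_{\rho_n}$ is the trace of $g\tau$ on $H^*(\Sn;\R)$. Since
$(-1)^{a-1}(-z)^a = -z^a$, we obtain
\begin{align*}
\sum_{n \ge 0} \Xi_{\rho_n} (-z)^n
&= \prod_{a \ge 1} \det\big(1 + z^a g\tau_S \,|\, H^*(S;\R)\big)^{-1} \\
&= \prod_{a \ge 1} \frac{(1+z^a)^{1-b^+} (1-z^a)^{m-1-b^-}}{(1+e^xz^a)(1+e^{-x}z^a)}
\cdot \det(1 - z^a g|N)^{-1}.
\end{align*}
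The replacement \eqref{Subst} turns the last product into \eqref{DefF}. Now apply
Lemma~\ref{LemSubst} and \eqref{Moment}.
\end{proof}

\subsection{The type $K3^{[n]}$}

\begin{lemma} \label{LemK3}
Let $S$ be a projective $K3$ surface, let $h \in H^2(S)$ have positive square, and let $X = \Sn$
with $2 \le n \le 8$. Then $\sigma_9(\rho_{X,h}) \ne 0$.
\end{lemma}
\begin{proof}
Let $V_0$ be the orthogonal complement of $h$ in $H^2(S)$. It has signature $(2,19)$, and the
complement of $h$ in $H^2(X)$ is $V = V_0 \oplus \Q\delta$, of signature $(2,20)$. Choose
$P \subset V_0 \otimes \R$. Choose the maximal torus so that the equation $y_{10} = 0$ defines the
corresponding maximal torus for $V_0$. By Theorem~\ref{ThmLLV}~(iii), setting $y_{10} = 0$ in
$\Xi_{\rho_{X,h}}$ gives $\Xi_{\rho_n}$, where $\rho_n$ is the action of $\Or(V_0)$ from
Lemma~\ref{LemAdm}. The power sums $t_1, \ldots, t_9$ remain algebraically independent in nine
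variables. So $\sigma_9(\rho_{X,h}) = \sigma_9(\rho_n)$.

By Proposition~\ref{PropProduct}, we must show that $\sum_j s_{n,j}\, j^{18} \ne 0$. By Fermat's
little theorem, $j^{18} \equiv j^2$ modulo $5$ and modulo $17$. So it suffices to show that
$\sum_j s_{n,j}\, j^2$ is not divisible by $85$. This sum is the coefficient of $x^2$ in $f_n(e^x)$.

Put $v = w + w^{-1} - 2 = x^2 + O(x^4)$. Since $(b^+,b^-) = (3,19)$, the product \eqref{DefF} equals
$$
A(z) \cdot \prod_{a \ge 1} \frac{1 - v z^a/(1-z^a)^2}{1 + v z^a/(1+z^a)^2},
\qquad A(z) = \sum_{i \ge 0} A_i z^i = \prod_{a \ge 1} \frac{1}{(1-z^{2a})^{4}(1-z^a)^{16}}.
$$
Let $d(i)$ be the sum of the odd divisors of $i$. Then
$$
\sum_{a \ge 1} \left( \frac{z^a}{(1-z^a)^2} + \frac{z^a}{(1+z^a)^2} \right)
= 2 \sum_{i \ge 1} d(i) z^i.
$$
It follows that $\sum_j s_{n,j}\, j^2 = -2T_n$, where $T_n = \sum_{i=1}^n d(i) A_{n-i}$. The values are
as follows.
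$$
\begin{array}{c|cccccccc}
n & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
d(n) & 1 & 1 & 4 & 1 & 6 & 4 & 8 & 1 \\
A_{n-1} & 1 & 16 & 156 & 1152 & 7082 & 38016 & 183592 & 813568 \\
T_n & 1 & 17 & 176 & 1373 & 8880 & 49962 & 252096 & 1163971
\end{array}
$$
The only entry of the last row divisible by $5$ is $8880 = 17 \cdot 522 + 6$. Hence no entry is
divisible by $85$.
\end{proof}

\subsection{The type OG10}

\begin{lemma} \label{LemOG}
Let $X$ be of type {\rm OG10}, and let $h \in H^2(X)$ have positive square. Then
$\sigma_k(\rho_{X,h}) \ne 0$ for some $k \in \{6,7,8,9\}$.
\end{lemma}
\begin{proof}
Here $m = 21$. The form $\varphi$ of Theorem~\ref{ThmLLV}~(i) agrees with the Poincar\'e pairing in
the middle degree, so we may use it in \eqref{DefXi}. The modules $W_{(5)}$ and $W_{(2,2)}$ are
absolutely irreducible, self-dual and non-isomorphic. By Schur's lemma, they are orthogonal for
$\varphi$. Moreover, the restriction of $\varphi$ to $W_\mu$ is a nonzero multiple of the form induced
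from $\W H^{\otimes |\mu|}$.

Write $\W H \otimes \R = P \oplus N \oplus R$, where $R$ is spanned by $h$ and $U$ and has signature
$(2,1)$. Let $\tau \in \Or(\W H \otimes \R)$ be equal to $1$ on $P$ and on a positive plane in $R$,
and to $-1$ on their orthogonal complement. Then $\tau$ preserves $W_\mu \otimes \R$ and makes the
induced form positive definite. So
$$
\Xi_{\rho_{X,h}} = \pm \tr(g\tau | W_{(5)}) \pm \tr(g\tau | W_{(2,2)})
$$
for some choice of the two signs.

Put $\eta_i = \tr(g\tau | \Sym^i \W H)$. As representations of $\Or(\W H)$, we have
$\Sym^5 \W H = W_{(5)} \oplus \Sym^3 \W H$, and the Schur functor of shape $(2,2)$ of $\W H$ is
$W_{(2,2)} \oplus \Sym^2 \W H$. Therefore
\begin{equation} \label{XiOG}
\Xi_{\rho_{X,h}} = \pm (\eta_5 - \eta_3) \pm (\eta_2^2 - \eta_1\eta_3 - \eta_2).
\end{equation}
The replacement \eqref{Subst} turns $\sum_i \eta_i u^i = \det(1 - ug\tau)^{-1}$ into
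$$
\frac{1}{(1-u)^2(1+u)^{24}} \cdot \frac{(1+uw)(1+uw^{-1})}{(1-uw)(1-uw^{-1})}.
$$
So for $i \ge 1$, $\eta_i$ becomes a symmetric Laurent polynomial of degree $i$, with integer
coefficients and leading coefficient $2$. Thus \eqref{XiOG} becomes
$s_0 + \sum_{j=1}^5 s_j(w^j + w^{-j})$ with $s_j \in \Z$ and $s_5 = \pm 2$.

Suppose that the lemma fails. By Lemma~\ref{LemSubst} and \eqref{Moment}, we then have
$\sum_{j=1}^5 s_j\, j^{12} Q(j^2) = 0$ for every polynomial $Q$ of degree at most $3$. Taking
$Q(t) = (t-1)(t-4)(t-9)$ gives
$$
1260 \cdot 4^{12} s_4 + 8064 \cdot 5^{12} s_5 = 0.
$$
The first term is divisible by $2^{24}$, while the second is not. This is a contradiction.
\end{proof}

\section{\bf Proofs of Theorem~\ref{ThmHK} and Theorem~\ref{ThmHilb}}

\noindent
{\it Proof of Theorem~\ref{ThmHK}.}
(i) If $X$ is of type $K3^{[n]}$, we may assume that $X = \Sn$ for a projective $K3$ surface $S$,
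because the assertions are invariant under deformation. Take $h$ as in Lemma~\ref{LemK3}. Then
$m = 20$, and $\rho_{X,h}$ satisfies \eqref{Crit} with $k = 9$ since $n \le 8$. If $X$ is of type
OG10, then $n = 5$ and $m = 21$, and $\rho_{X,h}$ satisfies \eqref{Crit} by Lemma~\ref{LemOG}. In both
cases, Theorem~\ref{ThmCrit} applies.

(ii) Let $Z$ be the group of graded algebra automorphisms of $H^*(X;\R)$ which are the identity on
$H^2(X;\R)$. Its elements commute with the grading and with multiplication by classes of degree $2$.
So they commute with the associated $\mathfrak{sl}_2$-triples, and hence with $\mathfrak g$ and
$\rho_X$. By Theorem~\ref{ThmLLV}~(i), they preserve the Hodge decomposition. They also fix a K\"ahler
class, and therefore preserve the positive definite form given by the Hodge-Riemann relations. Thus
every subgroup of $Z$ preserving a lattice is finite.

Suppose that $\Theta \subset \Diff(X)$ is a subgroup as in (ii), and write $\bar\phi$ for the action of
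$\phi \in \Theta$ on $H^2(X)$. Passing to a finite index subgroup, we may assume that every $\bar\phi$
lies in $\SO(H^2(X))$, and that $\rho_X(\bar\phi)$ preserves the image of $H^*(X;\Z)$. Then
$\phi \mapsto \phi_* \circ \rho_X(\bar\phi)^{-1}$ is a homomorphism $\Theta \to Z$ with finite image.
Replacing $\Theta$ by its kernel, we may assume that $\phi_* = \rho_X(\bar\phi)$ for all
$\phi \in \Theta$. Let $\W\Gamma$ be the stabilizer of $h$ in $\Theta$. It maps with finite kernel onto
an arithmetic subgroup of $\SO(h^\perp)$, and acts on $H^*(X)$ by $\rho_{X,h}$. This contradicts
Proposition~\ref{PropNoAction}.
\qed

\medskip\noindent
{\it Proof of Theorem~\ref{ThmHilb}.}
We have $b^+ = 2p_g + 1 \ge 3$ and $b^- = h^{1,1} - 1 \ge 4n+3$. The class $K_S$ lies in a
nondegenerate subspace of $H^2(S)$ which is zero, a line or a hyperbolic plane. The orthogonal
complement of this subspace has at least $2$ positive and at least $4n+2$ negative directions. So it
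contains a rational subspace $V$ of signature $(2, 4n+2)$. Let $\rho_n$ be the admissible action given
by Lemma~\ref{LemAdm}.

The range of $k$ in \eqref{Crit} is now $n+1 \le k \le 2n$. The square matrix
$(j^{2k})_{1 \le j \le n,\ n+1 \le k \le 2n}$ is invertible by Vandermonde's formula, and the vector
$(s_{n,1}, \ldots, s_{n,n})$ is nonzero by \eqref{Top}. By Proposition~\ref{PropProduct},
$\sigma_k(\rho_n) \ne 0$ for some $k$ in this range. The theorem follows from Theorem~\ref{ThmCrit}.
\qed

\begin{remark} \label{RmkLimit}
For the action $\rho_{X,h}$ on a hyperk\"ahler manifold of dimension $2n$, the range of $k$ in
\eqref{Crit} is nonempty exactly when $b_2(X) \ge 2n+7$. Theorem~\ref{ThmHK} covers all the manifolds
of type $K3^{[n]}$, $n \ge 2$, and of type OG10 which satisfy this inequality. The inequality fails for
$K3^{[n]}$ with $n \ge 9$, for the generalized Kummer varieties ($b_2 = 7$) and for OG6 ($b_2 = 8$).
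Our argument gives no information in these cases.
\end{remark}

\end{document}
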